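\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\Nu}{{\cal N}}
\newcommand{\Nur}{{\cal N}_r}
\newcommand{\Nui}{{\cal N}_i}
\newcommand{\Dv}{{\bf D}}
\newcommand{\Ev}{{\bf E}}
\newcommand{\ev}{{\bf e}}
\newcommand{\hv}{{\bf h}}
\newcommand{\jv}{{\bf j}}
\newcommand{\nv}{{\bf n}}
\newcommand{\vv}{{\bf v}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Nonperturbative bounds on the electric Nusselt numbers of electroconvection in nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the in-phase and out-of-phase electric Nusselt numbers of a planar nematic layer, using the standard model of electroconvection and no expansion in the convection amplitude. Below an explicit voltage the two numbers lie in a disc, whose diameter is set by the anisotropies of the material and by the mean square tilt of the director. This holds for three-dimensional flows, regular or chaotic, at any aspect ratio, and a finite bound persists up to twice that voltage. At arbitrary voltage, for the moderate anisotropies of usual materials, both numbers are controlled by the splay and bend of the director. For normal rolls with any time dependence, in a material with no dielectric anisotropy and equal splay and bend constants, this estimate can be closed: the Nusselt numbers grow at most as $V^2\ln V$, whatever the initial state.
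\end{abstract}
\maketitle

Most of what is known analytically about pattern forming systems comes from expansions around their threshold \cite{cross}. The global transport is one of the few properties about which exact statements can also be made far from it. In thermoconvection the heat flux is tied to the dissipation by exact balances, and these yield upper bounds on the Nusselt number for every flow, however disordered \cite{howard}. For the electroconvection of a planar nematic layer \cite{standardmodel}, the corresponding quantities were introduced by Gleeson, Gheorghiu and Plaut \cite{GGP}. They defined two electric Nusselt numbers, calculated them for normal rolls to first order in $\epsilon=V^2/V_c^2-1$ (with $V$ the applied voltage and $V_c$ its threshold value), and measured the predicted linear law for $\epsilon\lesssim0.1$. Rossberg gave predictions for the dielectric regime from amplitude equations \cite{rossberg}. Since then the current and the injected power have been measured deep in the turbulent regimes \cite{turbulent}, but the theory has not followed. A scaling theory exists for smectic films, where the driving mechanism is different \cite{tsai}. Energy laws and existence theorems are available for nematics containing diffusing ions \cite{electrolytes}, but they do not address the transported current. To our knowledge no bound on the Nusselt numbers has been obtained for the standard model (SM). In this Letter we derive three, eqs.~(\ref{disc}), (\ref{gradient}) and (\ref{rolls}). The first replaces the leading term of the weakly nonlinear theory by an inequality valid at finite amplitude, and the other two have no upper limit in voltage.

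The nematic fills the gap $|z|\le d/2$ between two electrodes of area $S$, driven by the potential difference $\sqrt2V\cos(\omega t)$. At the electrodes the director $\nv$ is anchored along $\hat{\bf x}$ and the velocity $\vv$ vanishes. All fields are periodic in $x$ and $y$, with arbitrary periods. We write the electric field as $\Ev=E_0(t)\hat{\bf z}+\ev$, where $\ev=-\nabla\phi$ and $\phi=0$ at the electrodes, and we set $E_n=\nv\cdot\Ev$. The SM consists of
\begin{gather}
\Dv=\epsilon_\perp\Ev+\epsilon_aE_n\nv\,,\qquad
\jv=\sigma_\perp\Ev+\sigma_aE_n\nv+\rho_e\vv\,,\nonumber\\
\rho_e=\nabla\cdot\Dv\,,\qquad \nabla\cdot(\jv+\partial_t\Dv)=0\,,\qquad\nabla\cdot\vv=0\,,\label{maxwell}\\
\rho_m(\partial_t+\vv\cdot\nabla)\vv=-\nabla p+\nabla\cdot{\sf T}+\rho_e\Ev-h_k\nabla n_k\,,\label{momentum}
\end{gather}
and of the torque balance $\hv_\perp=\gamma_1{\bf N}+\gamma_2(\Gamma\nv)_\perp$. Here ${\sf T}$ is the Leslie stress, $\Gamma$ the strain rate and ${\bf N}$ the corotational derivative of $\nv$, and $\perp$ denotes the part of a vector normal to $\nv$. The molecular field is $\hv=\hv_{el}+\epsilon_aE_n\Ev$, where $\hv_{el}$ derives from the Frank energy density $f_{el}$. The last term of eq.~(\ref{momentum}) collects, up to a gradient, the elastic and polarization forces \cite{force}. We assume $\sigma_a>0$, as in the usual experiments, and we consider smooth solutions, so that disclinations are excluded.

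With the Parodi relation, the viscous dissipation $\Phi={\sf T}:\nabla\vv+\hv\cdot(\partial_t+\vv\cdot\nabla)\nv$ takes the classical form \cite{leslie}
\[
\Phi=\frac{|\hv_\perp|^2}{\gamma_1}+\alpha_4\,\Gamma:\Gamma+(\alpha_1+\alpha_5+\alpha_6)(\nv\cdot\Gamma\nv)^2
+\Big(\alpha_5+\alpha_6-\frac{\gamma_2^2}{\gamma_1}\Big)|(\Gamma\nv)_\perp|^2 .
\]
Let $\av{f}$ denote the volume average, and $\|f\|^2=\av{|f|^2}$. Because $\Gamma$ is traceless, $\Gamma:\Gamma\ge\frac32(\nv\cdot\Gamma\nv)^2+2|(\Gamma\nv)_\perp|^2$. Moreover $2\av{\Gamma:\Gamma}=\|\nabla\vv\|^2$, so that
\begin{gather}
\av{\Phi}\ge\eta\|\nabla\vv\|^2+\|\hv_\perp\|^2/\gamma_1\,,\label{dissip}\\
2\eta=\alpha_4+\min\big\{0,\ \tfrac23(\alpha_1+\alpha_5+\alpha_6),\ \tfrac12(\alpha_5+\alpha_6-\gamma_2^2/\gamma_1)\big\}.\nonumber
\end{gather}
The constants $\gamma_1$ and $\eta$ are positive for a strictly dissipative material. From now on we measure lengths in units of $d$, times in units of $\tau_0=\epsilon_\perp/\sigma_\perp$, fields in units of $(\eta\sigma_\perp)^{1/2}/\epsilon_\perp$ and stresses in units of $\eta/\tau_0$. Then $\epsilon_\perp=\sigma_\perp=\eta=1$, $\omega$ stands for $\omega\tau_0$, and
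\begin{equation}
E_0=\sqrt R\cos(\omega t)\,,\qquad R=\frac{V^2}{V_*^2}\,,\qquad V_*=\frac{d}{\epsilon_\perp}\sqrt{\frac{\eta\sigma_\perp}{2}}\ .
\label{R}
\end{equation}
We abbreviate $s=\sigma_a/\sigma_\perp$, $a=\epsilon_a/\epsilon_\perp$ and $\beta=1+a^2/s$.

The Nusselt numbers describe a \textit{sustained} state. By this we mean a solution for which the stored energy ${\cal E}=\av{\frac12\rho_m|\vv|^2+f_{el}+\frac12\Ev\cdot\Dv}$ and the charge on the electrodes stay bounded. No periodicity in time is required. An overbar denotes the long-time average, taken if necessary along a sequence of averaging times for which it converges. We use the relative rms value $[f]$, defined by $[f]^2=2\overline{\|f\|^2}/R$. For a function of time we also use the fundamental amplitude $\hat f=2\overline{f\exp(-i\omega t)}$, which obeys $|\hat f|\le\sqrt R\,[f]$ and $|\hat f|\le2\overline{|f|}$.

The total current is the same through every horizontal plane, so its density $J=I/S$ equals $\av{j_z+\partial_tD_z}$. In the quiescent state $J=E_0+\dot E_0$. The real and imaginary Nusselt numbers $\Nur$ and $\Nui$ of \cite{GGP} are the relative changes of these two components. In terms of the excess current $\delta J=J-E_0-\dot E_0$ they combine into
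\[
\Nu\equiv\Nur+i\omega\Nui=\widehat{\delta J}/\sqrt R\ .
\]
An integration by parts gives $\av{\rho_ev_z}=-\av{\Dv\cdot\nabla v_z}$. Since $\av{\ev}=0$ and $\av{\partial_zv_z}=0$, one finds
\begin{equation}
\delta J=s\,m+a\,\dot m-\av{(\ev+aE_n\nv)\cdot\nabla v_z}\,,\qquad m=\av{n_zE_n}\ .
\label{current}
\end{equation}

A second expression for the current comes from the energy balance. Multiplying eq.~(\ref{momentum}) by $\vv$, and using $d\av{f_{el}}/dt=-\av{\hv_{el}\cdot\partial_t\nv}$, we get
\[
\frac{d}{dt}\av{\tfrac12\rho_m|\vv|^2+f_{el}}+\av{\Phi}=\av{\rho_e\vv\cdot\Ev+aE_n\Ev\cdot\partial_t\nv}\ .
\]
The total current is solenoidal and $\phi$ vanishes at the plates, hence $\av{\Ev\cdot(\jv+\partial_t\Dv)}=E_0J$. With $\Ev\cdot\partial_t\Dv=\frac12\partial_t(\Ev\cdot\Dv)+aE_n\Ev\cdot\partial_t\nv$ this yields
\begin{equation}
\dot{\cal E}+E_0^2+P=E_0J\,,\qquad P=s\|E_n\|^2+\|\ev\|^2+\av{\Phi}\ .
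\label{energy}
\end{equation}
Its time average is the sum rule
\begin{equation}
\Nur=sX^2+Y^2+U^2\,,\qquad X=[E_n]\,,\quad Y=[\ev]\,,\quad U^2=2\overline{\av{\Phi}}/R\ .
\label{sumrule}
\end{equation}
Thus $\Nur$ is never negative. This sign was inferred in \cite{GGP} from the largest term of an approximate formula; it holds in fact for every pattern, frequency and voltage. Note also that eqs.~(\ref{current}) and (\ref{sumrule}) are quadratic in fields which vanish in the quiescent state. Near onset the ratios of $\Nur$ and $\Nui$ to the squared amplitude are therefore fixed by the linear mode alone.

We now play these two expressions against each other, as is done for the heat flux in \cite{howard}. Let $\Theta=\limsup_{t\to\infty}\av{n_z^2}\le1$ be the mean square tilt. The Schwarz inequality gives $[m]\le\sqrt\Theta\,X$, and eq.~(\ref{dissip}) gives $[\nabla\vv]\le U$. The fundamental component of eq.~(\ref{current}) then obeys
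\begin{equation}
|\Nu|\le|s+i\omega a|\sqrt\Theta\,X+\sqrt R\,(Y+|a|X)\,U\ .
\label{schwarz}
\end{equation}
Choose $\lambda>0$ such that $r=\lambda^2R<1/\beta$. The quantity $s_r=s-a^2r/(1-r)$ is then positive, and completing squares shows that
\begin{gather*}
2\lambda\sqrt R\,(Y+|a|X)U\le U^2+r(Y+|a|X)^2\le U^2+Y^2+(s-s_r)X^2\,,\\
2\lambda|s+i\omega a|\sqrt\Theta\,X\le s_rX^2+\lambda^2\Theta\,(s^2+a^2\omega^2)/s_r\ .
\end{gather*}
On adding these two lines, the terms in $X$, $Y$ and $U$ reproduce the sum rule, and we obtain
\begin{equation}
2\lambda|\Nu|\le\Nur+\lambda^2\,\Theta\,G(\lambda^2R)\,,\qquad
G(r)=\frac{s^2+a^2\omega^2}{s-a^2r/(1-r)}\ .
\label{master}
\end{equation}
If $\beta R<1$ we may take $\lambda=1$. Since $\Nur\le|\Nu|$, this gives $|\Nu|\le\Theta G(R)$. For $\Nu\ne0$ the value $\lambda=|\Nu|/(\Theta G(R))$ is thus at most one and is also allowed. Inserting it, and using the fact that $G$ is nondecreasing, we find that \textit{every sustained state satisfies}
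\begin{equation}
\Nur^2+\omega^2\Nui^2\ \le\ \Theta\,G(R)\,\Nur\qquad\mbox{for}\quad \beta R<1\ .
\label{disc}
\end{equation}
The point $(\Nur,\omega\Nui)$ lies in a disc of diameter $\Theta G(R)$, tangent to the imaginary axis at the origin. At higher voltage eq.~(\ref{master}) still gives
\begin{equation}
|\Nu|\le\frac{\lambda^2G(\lambda^2R)}{2\lambda-1}\,\Theta\qquad\mbox{for any}\quad\tfrac12<\lambda<(\beta R)^{-1/2}\,,
\label{beyond}
\end{equation}
which is a finite bound as long as $\beta R<4$.

These results involve neither the elastic constants, nor the density, nor the aspect ratio. Their meaning is clearest for $a=0$, where $G=s$. One then has $\Nur\le s\Theta$ for $R<1$, and $|\Nu|\le s\Theta/(2\sqrt R-R)$ for $1\le R<4$. The quantity $s\av{n_z^2}$ is the anisotropic conduction term identified as the leading one in \cite{GGP}. We see that for $R<1$ the net effect of all the others, charge advection included, cannot raise $\Nur$ above $s\Theta$, however large the amplitude. Circular bounds of this type are known for the complex permittivity of static composites \cite{milton}; eq.~(\ref{disc}) shows that one survives the flow and the motion of the director. As a check on the constant, a uniformly homeotropic layer has $\Theta=1$ and $\Nu=s+i\omega a$, which lies exactly on the circle of diameter $G(0)$.

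For $\beta R\ge4$ the energy balance alone no longer controls the advective term of eq.~(\ref{schwarz}). We then use a further property of the flow: it displaces charge without changing $\av{\rho_e^2}$. By eq.~(\ref{maxwell}),
\begin{equation}
(\partial_t+\vv\cdot\nabla)\rho_e+\rho_e=-(s-a)\,b\,,\qquad \rho_e=\nabla\cdot\Ev+ab\,,
\label{charge}
\end{equation}
where
\[
b=\nabla\cdot(E_n\nv)=n_in_k\partial_iE_k+w\,,\qquad
w=\Ev\cdot\big(\nv\,\nabla\cdot\nv+(\nv\cdot\nabla)\nv\big)\ .
\]
The two vectors in $w$ are orthogonal. Hence $|w|\le\kappa|\Ev|$, where $\kappa^2=(\nabla\cdot\nv)^2+|\nv\times(\nabla\times\nv)|^2$ contains the splay and the bend but not the twist. We also need the identity \cite{talenti}
\begin{equation}
\|\nabla\Ev\|=\|\nabla\cdot\Ev\|\ .
\label{talenti}
\end{equation}
Indeed, as $\nabla\Ev$ is symmetric, $(\nabla\cdot\Ev)^2-|\nabla\Ev|^2$ is the divergence of $\Ev\,\nabla\cdot\Ev-(\Ev\cdot\nabla)\Ev$. The $z$-component of this vector vanishes at the plates, where $E_x=E_y=0$. It follows that $\|b\|\le\|\rho_e\|+|a|\,\|b\|+\|w\|$. Multiplying eq.~(\ref{charge}) by $\rho_e$ we get, for $|a|<1$,
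\[
\frac12\frac{d}{dt}\|\rho_e\|^2+\|\rho_e\|^2\le\frac{|s-a|}{1-|a|}\,\|\rho_e\|\big(\|\rho_e\|+\|w\|\big)\ .
\]
Suppose that $|a|+|s-a|<1$. The time average of this inequality, together with $[\Ev]^2=1+Y^2\le1+\Nur$, gives
\begin{equation}
[\rho_e]\le\chi\,[w]\le\chi\Lambda\sqrt{1+\Nur}\,,\qquad
\chi=\frac{|s-a|}{1-|a|-|s-a|}\,,\qquad\Lambda=\frac{[\kappa\Ev]}{[\Ev]}\ .
\label{rho}
\end{equation}
Here $\Lambda$ is the rms splay and bend in units of $1/d$, weighted by the field intensity.

To relate the charge to the current we evaluate the latter at an electrode, as in \cite{GGP}. There $J=q+\dot q$, with $q$ the horizontal average of $D_z$. This holds at both plates, so the net charge of the layer decays as $\exp(-t)$, and we take it to be zero. Both plates then have the same $q=E_0+\delta q$, and
\begin{equation}
\delta J=\delta q+\delta\dot q\,,\qquad\sqrt R\,\Nu=(1+i\omega)\,\widehat{\delta q}\ .
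\label{plate}
\end{equation}
Let $g(z)$ be the horizontal average of $D_z-\av{D_z}$. It equals $\delta q-am$ at both plates, its derivative is the horizontal average of $\rho_e$, and $\|g\|\le\|\ev+aE_n\nv\|$. Having zero mean, $g$ vanishes at some height. Integrating $(g^2)'$ from that height to each plate and adding the results gives
\begin{equation}
(\delta q-am)^2\le\|\ev+aE_n\nv\|\,\|\rho_e\|\ .
\label{trace}
\end{equation}
By the sum rule, $[m]^2\le X^2\le\Nur/s$ and $(Y+|a|X)^2\le\beta\Nur$. Combining eqs.~(\ref{rho}), (\ref{plate}) and (\ref{trace}), we find that \textit{at any voltage and any aspect ratio, if $|a|+|s-a|<1$, every sustained state satisfies}
\begin{equation}
\frac{|\Nu|}{\sqrt{1+\omega^2}}\ \le\ |a|\sqrt{\frac{\Nur}{s}}+\sqrt{\chi\Lambda}\ \big(\beta\Nur(1+\Nur)\big)^{1/4}\ .
\label{gradient}
\end{equation}
In particular, either $\Nur<1$ or
\begin{equation}
\Nur\le|\Nu|\le(1+\omega^2)\Big(|a|/\sqrt s+(2\beta)^{1/4}\sqrt{\chi\Lambda}\,\Big)^2\ .
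\label{gradient2}
\end{equation}
The voltage does not appear. However vigorous the flow, a large current requires a proportionally large distortion of the director.

To obtain a bound in terms of the voltage alone, the distortion must in turn be controlled by the dissipation. We can do this in the geometry of the normal rolls studied in \cite{GGP}. The fields are then independent of $y$ and have a period $L$ in $x$, with $v_y=0$, $\nv=(\cos\theta,0,\sin\theta)$, and $\theta=0$ at both plates. We take $a=0$ and equal splay and bend constants $K$. The conduction anisotropy $s>0$, the Leslie viscosities, the density and the time dependence remain arbitrary. We consider any smooth neutral solution defined for $t\ge0$; that it is a sustained state will be part of the result. Below, $C$ denotes positive constants which may depend on the material, on $\omega$ and on $L$, but not on $R$ or on the initial state.

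In this geometry $\kappa=|\nabla\theta|$ and $|\hv_\perp|=K|\nabla^2\theta|$. The excess energy is
\[
F={\cal E}-\tfrac12E_0^2=\tfrac12\big(\rho_m\|\vv\|^2+K\|\nabla\theta\|^2+\|\ev\|^2\big)\ .
\]
The Poincar\'e inequalities $\|\nabla\vv\|\ge\pi\|\vv\|$ and $\|\nabla^2\theta\|\ge\pi\|\nabla\theta\|$, with eq.~(\ref{dissip}), give $P\ge2\mu F$, where $\mu=\min\{1,\pi^2/\rho_m,\pi^2K/\gamma_1\}$. Equations (\ref{energy}) and (\ref{plate}) read $\dot F+P=E_0(\delta q+\delta\dot q)$, so that
\[
\Big(\frac{d}{dt}+\mu\Big)(F-E_0\,\delta q)+\frac P2\le\big((1-\mu)E_0-\dot E_0\big)\,\delta q\ .
\]
We introduce $\Pi(t)=\int_0^te^{-\mu(t-t')}P\,dt'$ and $c_0=F(0)+\sqrt R\,|\delta q(0)|$. Integration yields
\begin{equation}
F+\frac\Pi2\le c_0e^{-\mu t}+\sqrt R\,|\delta q|+(1+\omega)\sqrt R\int_0^te^{-\mu(t-t')}|\delta q|\,dt'\ .
\label{F}
\end{equation}

The charge estimate improves in two dimensions. There one has pointwise
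\[
(\nabla\cdot\Ev)\,n_in_k\partial_iE_k=|(\nv\cdot\nabla)\Ev|^2+\det\nabla\Ev\,,
\]
and $\av{\det\nabla\Ev}=0$ by eq.~(\ref{talenti}). The first term of $b$ therefore only damps $Z=\|\rho_e\|^2=\|\nabla\Ev\|^2$. Equation (\ref{charge}) gives $\frac12\dot Z+Z\le s\sqrt Z\,\|w\|$, hence for any $s>0$
\begin{equation}
\dot Z+Z\le s^2\av{|\nabla\theta|^2|\Ev|^2}\ .
\label{Z}
\end{equation}
We estimate the right-hand side in the manner of Brezis and Gallou\"et \cite{brezis}. Let $\|f\|_k=\av{|f|^k}^{1/k}$ and $\|f\|_H^2=\|f\|^2+\|\nabla f\|^2$. In two dimensions the inequalities of Trudinger and Ladyzhenskaya \cite{sobolev} state that $\|f\|_k\le C\sqrt k\,\|f\|_H$ for all $k\ge2$, and that $\|f\|_4^2\le C\|f\|\,\|f\|_H$. Equation (\ref{talenti}) also applies to $\nabla\theta$, so that $\|\nabla\theta\|_H^2\le C\|\nabla^2\theta\|^2\le CP$. Suppose that $\|\Ev\|^2\le B$ and $Z\le Z_*$. For $k\ge4$, H\"older's inequality gives
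\[
\av{|\nabla\theta|^2|\Ev|^2}\le\|\nabla\theta\|_k^2\,\|\Ev\|^{2-8/k}\,\|\Ev\|_4^{8/k}\le C\,k\,P\,B\,(1+Z_*/B)^{2/k}\ .
\]
The choice $k=4+\ln(1+Z_*/B)$ leads to
\begin{equation}
\av{|\nabla\theta|^2|\Ev|^2}\le C\,P\,B\,\ln(2+Z_*/B)\ .
\label{log}
\end{equation}

These estimates can now be closed. Let $Q$ and $Z_*$ be the maxima of $|\delta q|$ and $Z$ over $0\le t\le T$, and define
\[
M=M_0+\sqrt R\,Q\,,\qquad M_0=1+R+c_0+\sqrt{Z(0)}\ .
\]
By eq.~(\ref{F}), $F$, $\Pi$ and $\|\Ev\|^2=E_0^2+\|\ev\|^2$ are all at most $CM$ on this interval. We insert eq.~(\ref{log}) in eq.~(\ref{Z}) and integrate. Since $\mu\le1$, the integral of $e^{-(t-t')}P$ is at most $\Pi$, and
\[
Z_*\le CM^2\ln(2+Z_*/M)\ .
\]
Bounding the logarithm by a square root shows first that $2+Z_*/M\le CM^2$, and therefore that $Z_*\le CM^2\ln(2+M)$. Equation (\ref{trace}) gives $Q^4\le CMZ_*$, so that
\begin{equation}
Q\le C\big(M^3\ln(2+M)\big)^{1/4}\,,\qquad M\le M_0+C\sqrt R\,\big(M^3\ln(2+M)\big)^{1/4}\ .
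\label{closure}
\end{equation}
The last expression grows more slowly than $M$. Hence $M$ is bounded independently of $T$, and the solution is a sustained state with bounded $Z$.

We then repeat the argument, with $Q$ and $Z_*$ now the upper limits of $|\delta q|$ and $Z$ as $t\to\infty$, and with $M_0=1+R$. In eq.~(\ref{F}) the initial term disappears and the upper limit of the integral is at most $Q/\mu$. Equation (\ref{Z}) is integrated from a time beyond which $\|\Ev\|^2\le CM$ and $Z\le Z_*+M$, and its initial term disappears as well. Thus eq.~(\ref{closure}) holds again. It implies that either $M\le2(1+R)$ or $M\le CR^2\ln(2+M)$. For $R\ge1$ both cases give $M\le CR^2\ln(2+R)$, and so $Q\le CR^{3/2}\ln(2+R)$. By eq.~(\ref{plate}), \textit{every such roll solution, whatever its initial state and its time dependence, satisfies}
\begin{equation}
\sqrt{\Nur^2+\omega^2\Nui^2}\ \le\ C\,R\,\ln(2+R)\qquad\mbox{for}\quad R\ge1\,,
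\label{rolls}
\end{equation}
while $|\Nu|\le s$ for $R<1$ by eq.~(\ref{disc}). Since $R$ is proportional to $1+\epsilon$, the growth of the Nusselt numbers of these rolls can exceed a linear law in $\epsilon$ by no more than a logarithm.

To see what the explicit bounds mean in practice, we take the MBBA cell of \cite{GGP}, for which $d=23.4\,\mu$m, $\sigma_\perp=8.5\times10^{-8}\,(\Omega\,{\rm m})^{-1}$, $\epsilon_\perp=4.65\,\epsilon_0$, $s=0.35$ and $a=-0.080$. At 100~Hz, $\omega\tau_0=0.30$. For this material $\eta$ is close to the smallest Miesowicz viscosity, about $0.02$~Pa\,s \cite{MBBAvisc}. With these nominal values $V_*\simeq17$~V and $\beta=1.02$. The diameter $G(R)$ is below $0.36$ up to $R=0.5$ (about 12~V), and below $0.38$ up to $R=0.8$ (about 15~V). Equation (\ref{beyond}) with $\lambda^2R=0.9$ gives $|\Nu|<0.64$ at $R=2.25$ (about 25~V), and it provides a finite bound up to about 33~V. When the charge relaxes much faster than the director, $V_c$ at fixed $\omega\tau_0$ is nearly independent of $d$ and $\sigma_\perp$ \cite{krekhov}, whereas $V_*^2\propto d^2\sigma_\perp$. The range of $\epsilon$ covered therefore widens in thicker or more strongly doped cells. Within the range of eq.~(\ref{disc}), a purely electrical measurement also yields a lower bound on the mean square tilt, $\Theta\ge|\Nu|^2/(G\Nur)$, even when the pattern is too disordered for optical analysis. Finally $|a|+|s-a|=0.51$, so that eq.~(\ref{gradient2}) applies at all voltages. It shows that $\Nur\ge1$ is possible only if $\Nur\le1.09\,(0.14+1.12\sqrt\Lambda)^2$.

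In conclusion, the standard model constrains both electric Nusselt numbers far outside the weakly nonlinear regime. The disc (\ref{disc}) and its extension (\ref{beyond}) depend only on the electrical parameters, the thickness and one viscosity. They offer a test of the model which requires no knowledge of the pattern: a measurement outside them would reveal physics that the SM omits, such as the electrolytic conduction of \cite{treiber}. Some limitations should be stated. We have assumed smooth solutions and have not proved their existence. We do not claim that the exponent in eq.~(\ref{rolls}) is optimal, and its constant depends on the roll period. For three-dimensional flows, for $\epsilon_a\neq0$, or for unequal elastic constants, our result at $\beta R\ge4$ is the inequality (\ref{gradient}), which still contains the distortion $\Lambda$. A bound on $\Lambda$ in these cases, and a treatment of the disclinations that appear in the strongest dynamic scattering regime, remain open.

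\begin{thebibliography}{99}
\bibitem{force}
We keep the full Maxwell stress, as in \cite{electrolytes}. Some presentations of the SM list only the Coulomb force. The difference, $-\epsilon_aE_nE_k\nabla n_k$, is quadratic in the convection amplitude and vanishes for $\epsilon_a=0$. For $\epsilon_a\ne0$ it is needed for the energy balance (\ref{energy}).
\end{thebibliography}

\end{document}
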